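\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
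\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\title[Paraboline variation at irregular points]{Paraboline variation at irregular points of $p$-adic families of $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which steps of a pointwise triangulation extend over a $p$-adic family of $(\varphi,\Gamma)$-modules. At a dominant de Rham point with trivial monodromy or semisimple Frobenius, we prove that a step extends in every family if and only if it is non-critical and is determined by the ordering of the Frobenius eigenvalues. Eigenvalues and Hodge--Tate weights may repeat. We also give sufficient conditions at arbitrary points, and in particular we remove the regularity hypothesis from Bergdall's theorem on paraboline variation. A semistable example shows that the criterion fails if neither condition on the point is imposed.
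\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a finite extension $K/\Q_p$. The $(\varphi,\Gamma_K)$-module carried by an eigenvariety is triangulated at a dense set of points. To define a Selmer group in a family, or to compute an $\mathcal L$-invariant, one needs some step of these triangulations to vary analytically near a given point.

Bergdall \cite{Bergdall} proved that the non-critical steps do vary near a crystalline point with distinct Hodge--Tate weights and sufficiently generic Frobenius eigenvalues. Our purpose is to find out what is true without these assumptions. In the text the base may be non-reduced and the graded pieces may have any rank, so that non-trianguline de Rham points are included. In this introduction we keep to reduced bases and to triangulations.

\subsection{Trianguline families}
Let $\R$ be the Robba ring of $K$. A \emph{trianguline family} is a $(\varphi,\Gamma_K)$-module $D$ over a reduced rigid space $X$, together with characters $\delta_1,\dots,\delta_d\colon K^\times\to\OO(X)^\times$, such that $D_z$ has a triangulation with parameter $(\delta_{1,z},\dots,\delta_{d,z})$ for a Zariski dense set of points $z$. The refined families of \cite{Bergdall} and the trianguline variety of \cite{BHS1} are examples.

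Put $\Delta_j=\delta_1\cdots\delta_j$ and let $x\in X$. We call a triangulation $F_\bullet$ of $D_x$ \emph{admissible} if there is a non-zero map $\R(\Delta_{j,x})\to\det F_j$ for each $j$. Admissible triangulations exist at every point, after a finite extension of scalars. The step $F_i$ is \emph{non-critical} if $\det F_i\simeq\R(\Delta_{i,x})$. It \emph{extends} if it is the fiber of a subbundle of $D$ which is defined near $x$ and has determinant $\R(\Delta_i)$. Clearly a critical step does not extend.

\begin{definition}
The index $i$ is \emph{determined} at $x$ if all admissible triangulations of $D_x$ have the same $i$-th step.
\end{definition}

We call $x$ \emph{dominant} if $D_x$ is de Rham and the weights of $\delta_{1,x},\dots,\delta_{d,x}$ are the Hodge--Tate weights of $D_x$ in non-decreasing order. The classical points of a refined family are dominant. At a dominant point, the admissible triangulations correspond to the flags in the Weil--Deligne representation $\WD(D_x)$ whose graded pieces are the $\WD(\delta_{j,x})$, in this order. A step is then non-critical when it carries the lowest weights.

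\subsection{Variation of non-critical steps}

\begin{theoremA}[Theorem \ref{thm:main}]
Let $D$ be a trianguline family over $X$ and let $x\in X$. Suppose that $i$ is determined at $x$, with step $P$, and that one of the following holds.
\begin{enumerate}
\item $\Hom(P[1/t],(D_x/P)[1/t])=0$.
\item $x$ is dominant, and $\WD(D_x)$ has $N=0$ or is Frobenius semisimple.
\item $D_x$ is de Rham, and no other subrepresentation of $\WD(D_x)_{\overline\Q_p}$ has the same semisimplification as $\WD(P)$.
\item $X$ is normal at $x$, and $i$ is determined at a Zariski dense set of points.
\end{enumerate}
Then $P[1/t]$ extends to a direct summand of $D[1/t]$ over a Zariski neighborhood of $x$. If $P$ is non-critical, then $P$ itself extends over a Zariski neighborhood of $x$.
\end{theoremA}

If no ratio $\delta_{a,x}/\delta_{b,x}$ with $a\leq i<b$ is algebraic, then $i$ is determined and (a) holds. This applies to every $i$ at every classical point of a refined family. So \cite[Theorem A]{Bergdall} remains true without its hypothesis of very $\varphi$-regularity (Corollary \ref{cor:refined}). That hypothesis asks that the crystalline eigenvalues satisfy $\phi_a\neq p^{f_K}\phi_b$ for $a<b$, and that each $\phi_1\cdots\phi_j$ be a simple eigenvalue on the $j$-th exterior power. Parts (b), (c) and (d) go further, since they allow the same eigenvalue to occur in $P$ and in $D_x/P$.

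Let us recall the other earlier work. Kedlaya, Pottharst and Xiao \cite{KPX} interpolate triangulations after a proper birational modification of $X$. Liu \cite{Liu} uses crystalline periods of exterior powers to extend the whole triangulation near regular non-critical points. Breuil, Hellmann and Schraen \cite{BHS2} triangulate $D[1/t]$ over the formal neighborhood of a point of the trianguline variety with generic parameter, and Qian \cite{Qian} does so over locally closed subspaces on which certain modules of homomorphisms are invertible. The theorem of \cite{KPX} was carried over to graded pieces of higher rank by Breuil and Ding \cite[Appendix A.1]{BD} and by Huang \cite{Huang}.

Our proof begins with a proper $X$-space of flags defined by Pl\"ucker relations. This is Drinfeld's compactification \cite{BG}, which was adapted to $(\varphi,\Gamma)$-modules in \cite[Section 5]{EGH}. Remembering only the $i$-th step gives a proper map $Y_i\to X$, and $i$ being determined implies that the fiber over $x$ has one point. The difficulty is to show that this fiber is reduced. In cases (b) and (c) the step $P$ can move to first order inside $D_x$, and we must show that such motions are not tangent to $Y_i$.

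One would like to argue that the characteristic polynomial of Frobenius on the step, and bounds for the ranks of the powers of $N$, are dictated by the parameter. But nearby fibers are not de Rham, so they have no Weil--Deligne representation. We therefore extend $\WD$, non-canonically, to an exact functor on a category containing the relevant infinitesimal deformations. The extended operators need not satisfy the Weil--Deligne relation. They do preserve flags, and this gives the identities we need. What remains is linear algebra.

\subsection{Sharpness}
At the points in (b) our criterion is exact.

\begin{theoremB}[Theorem \ref{thm:converse} and Corollary \ref{cor:xtri}]
Let $(D_0,\delta_0)$ be a dominant de Rham fiber such that $\WD(D_0)$ has $N=0$ or is Frobenius semisimple. The $i$-th step of an admissible triangulation of $D_0$ extends in every trianguline family through $(D_0,\delta_0)$ if and only if it is non-critical and $i$ is determined. At a dominant crystalline point of the trianguline variety, the same two conditions are necessary and sufficient for the step to extend over the trianguline variety itself.
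\end{theoremB}

For crystalline $D_0$, the index $i$ is determined exactly when each eigenvalue occurring both among $\phi_1,\dots,\phi_i$ and among $\phi_{i+1},\dots,\phi_d$ has a single Jordan block. This condition is familiar from the Grothendieck--Springer resolution. A related phenomenon occurs at the weight one points of the eigencurve with scalar Frobenius, where different Hida families can select different lines \cite{BMP}.

One might hope that a determined non-critical step always extends, with none of (a)--(d) assumed. This is false.

\begin{theoremC}[Theorem \ref{thm:example}]
For $K=\Q_p$ there is a trianguline family of rank $16$ over a reduced affinoid, with a dominant semistable point at which the index $8$ is determined and the step is non-critical, such that the step does not extend.
\end{theoremC}

Outside the range of Theorem B we prove only the sufficient conditions of Theorem A, and we do not claim an exact criterion.

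\subsection{Organization}
Section \ref{sec:review} collects facts about $(\varphi,\Gamma_K)$-modules. Section \ref{sec:families} defines paraboline families and their flag spaces. Section \ref{sec:tangent} finds identities satisfied by tangent vectors, and Section \ref{sec:rigidity} shows that these identities force the vectors to vanish. Theorems A, B and C are proved in Sections \ref{sec:variation}, \ref{sec:converse} and \ref{sec:example}.

\subsection{Notations and conventions}
The coefficient field $L$ is a finite extension of $\Q_p$ containing the images of all embeddings $\tau$ of $K$. Rigid spaces are over $L$, and $L(x)$ is the residue field at $x$. We write $\R_A$ for the Robba ring of $K$ over an affinoid algebra $A$, and $(\varphi,\Gamma_K)$-modules are finite projective, as in \cite{KPX}. A \emph{subbundle} is a $(\varphi,\Gamma_K)$-submodule which is a module direct summand over each affinoid. Over a field this is a saturated submodule. A \emph{parabolization} is a filtration by subbundles. Weights are normalized as in \cite{Bergdall}: they are the jumps of the Hodge filtration, and the character $z_\tau=\tau|_{K^\times}$ has $\tau$-weight $-1$. A character is \emph{algebraic} if it is a product of integer powers of the $z_\tau$. Finally, $L[\eps]$ is the ring of dual numbers.

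\section{Review of $(\varphi,\Gamma_K)$-modules}\label{sec:review}

\subsection{Invariant sections}\label{subsec:sections}
We use the following facts from \cite[Proposition 6.2.8 and Corollary 6.2.9]{KPX}. A non-zero $(\varphi,\Gamma_K)$-submodule of $\R_L$ contains a power of $t$. The space $H^0(\R_L(\delta))$ is a line if $\delta=\prod z_\tau^{-k_\tau}$ with all $k_\tau\geq0$, and is zero otherwise. The space $H^2(\R_L(\delta))$ is zero unless $\delta=|N_{K/\Q_p}|\prod z_\tau^{k_\tau}$ with all $k_\tau\geq1$.

Let $E$ be a $(\varphi,\Gamma_K)$-module over $A$. By \cite[Theorems 4.4.3 and 4.4.5]{KPX} there is a complex $C^0\to C^1\to C^2$ of finite projective $A$-modules which computes the cohomology of $E$ after every affinoid base change. Let $\cN(E)$ be the cokernel of the transpose of $C^0\to C^1$. Then
\[
H^0(E_B)=\Hom_A(\cN(E),B)
\]
for every affinoid $A$-algebra $B$. This property characterizes $\cN(E)$, so for $E$ over a rigid space $X$ these modules glue to a coherent sheaf. It has two consequences.
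\begin{itemize}
\item The vanishing of an invariant section of $E$ is represented by a closed subspace of $X$.
\item The projective $X$-space $\PP(E)$ of invertible quotients of $\cN(E)$ classifies pairs $(\cL,e)$, where $\cL$ is an invertible $B$-module and $e\in H^0(E_B)\otimes\cL$ is non-zero in every fiber.
\end{itemize}
We omit $\cL$ in local arguments. The next lemma follows the proof of \cite[Theorem 6.3.9]{KPX}.

\begin{lemma}\label{lem:section}
Let $E$ be a $(\varphi,\Gamma_K)$-module over an affinoid algebra $B$, and let $e\in H^0(E)$ be non-zero in every fiber. Then the ideal $J=\{\lambda(e):\lambda\in E^\vee\}$ of $\R_B$ contains a power of $t$. The set of $y\in\Sp B$ for which $e_y$ does not span a saturated submodule is Zariski closed. If this set is empty, then $J=\R_B$.
\end{lemma}
\begin{proof}
Choose a model of $(E,e)$ over $\R_B^r$. Let $J_m$ be the ideal defined by $e$ on the closed relative annulus with radii $[r/p^{m+1},r/p^m]$. Frobenius is a finite flat surjection from the $(m+1)$-st annulus to the $m$-th. It pulls $J_m$ back to $J_{m+1}$, and $\varphi(t)=pt$.

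In the fiber over a point $y$, the ideal contains a power of $t$. This holds on the $m$-th annulus for $m$ large, and hence for $m=0$. Thus $t$ vanishes on the zero locus of $J_0$, and $t^k\in J_0$ for some $k$. Then $t^k\in J_m$ for all $m$. Finitely generated ideals of $\R_B^r$ are coadmissible \cite[Lemma 2.1.4]{KPX}, so $t^k\in J$.

Since $t$ has finitely many zeros on a closed annulus, the zero locus of $J_0$ is finite over $\Sp B$. By the same use of Frobenius, its image is the set in the statement. If it is empty we may take $k=0$.
\end{proof}

\subsection{Inverting $t$}
Let $\cC$ be the category of modules $E[1/t]$, where $E$ is a $(\varphi,\Gamma_K)$-module over $L$, with equivariant $\R_L[1/t]$-linear maps. The image of a map of $(\varphi,\Gamma_K)$-modules agrees with its saturation once $t$ is inverted, as one sees by taking determinants. So $\cC$ is abelian, and the subobjects of $E[1/t]$ correspond to the saturated submodules of $E$. Objects of $\cC$ have finite length. The unit object is simple with endomorphism ring $L$, so $\dim_L H^0(E[1/t])$ is at most the rank of $E$, and all $\Hom$ spaces are finite-dimensional.

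For $E\in\cC$, let $\langle E\rangle$ be the full subcategory of subquotients of the objects $E^n$. By a \emph{linear functor} we mean an $L$-linear functor to finite-dimensional $L$-vector spaces.

\begin{lemma}\label{lem:lift}
Let $E\in\cC$ and $E_0\in\langle E\rangle$. The exact linear functors on $\langle E_0\rangle$ can be extended to exact linear functors on $\langle E\rangle$, in such a way that every natural transformation between them also extends.
\end{lemma}
\begin{proof}
The category $\langle E\rangle$ has a projective generator \cite[2.14]{Deligne}, so it is the category of finite modules over a finite-dimensional $L$-algebra $\Lambda$. Then $\langle E_0\rangle$ is the category of finite $\Lambda/I$-modules, where $I$ is the annihilator of $E_0$. An exact linear functor on it is $\Hom(\Pi_0,-)$ for a projective $\Lambda/I$-module $\Pi_0$. Let $\Pi$ be the projective cover of $\Pi_0$ over $\Lambda$. Then $\Pi/I\Pi=\Pi_0$, so $\Hom(\Pi,-)$ is an exact extension. A natural transformation is a map $\Pi_0'\to\Pi_0$, and it lifts to $\Pi'\to\Pi$ because $\Pi'$ is projective.
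\end{proof}

\subsection{Weil--Deligne representations}\label{subsec:WD}
Let $D$ be de Rham over $L$. By \cite[Th\'eor\`eme A and Corollaire III.2.5]{Berger}, de Rham $(\varphi,\Gamma_K)$-modules are equivalent to filtered $(\varphi,N,G_K)$-modules. Inverting $t$ forgets the filtration, and saturated submodules correspond to stable submodules with the induced filtration. Take $L$ large enough. Then \cite[Proposition 4.1]{BS} gives an equivalence $\WD$ from $\langle D[1/t]\rangle$ to the category of subquotients of powers of $\WD(D)$. We also assume that the irreducible subquotients are absolutely irreducible.

Let $\sigma$ be an absolutely irreducible representation of the Weil group. For $E\in\langle D[1/t]\rangle$, let $h_\sigma(E)$ be the largest subspace of $\Hom_{I_K}(\sigma,\WD(E))$ on which Frobenius $\Phi$ is unipotent. The functor $h_\sigma$ is exact. The natural map
\[
\bigoplus_\sigma\sigma\otimes h_\sigma(E)\longrightarrow\WD(E)
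\]
is an isomorphism, since it is one for simple $E$. Monodromy induces maps $N\colon h_\sigma\to h_{\sigma(1)}$ commuting with $\Phi$, where $\sigma(1)$ is the appropriate Tate twist. Thus $\WD(D)$ is encoded by the graded space
\[
V=h(D)=\bigoplus_\sigma h_\sigma(D[1/t])
\]
and its operators $\Phi$ and $N$.

A subspace of $V$ is \emph{stable} if it is graded and preserved by $\Phi$ and $N$. Stable subspaces correspond to saturated submodules of $D$. A \emph{flag of type} $(\sigma_1,\dots,\sigma_\ell)$ is a full flag of stable subspaces whose $j$-th quotient has degree $\sigma_j$.

Frobenius semisimplicity means that $\Phi=1$. In this case $V$ is a direct sum of \emph{segments} $V_a$. Each has a homogeneous basis $a_\sigma,a_{\sigma(1)},\dots,a_{\sigma(k)}$, in which $N$ sends each vector to the next and kills the last. We fix such a decomposition, and write $\mathbf T$ for the torus of automorphisms of $V$ which scale each segment.

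\section{Paraboline families}\label{sec:families}

\subsection{Definitions}
Let $X$ be a rigid space, not necessarily reduced. A \emph{parameter} on $X$ is a list $(M_j,\delta_j)_{1\leq j\leq\ell}$. Here $M_j$ is a $(\varphi,\Gamma_K)$-module of rank $m_j$ over $X$ with absolutely irreducible fibers, and $\delta_j\colon K^\times\to\OO(X)^\times$ is a continuous character. We put
\[
n_j=m_1+\dots+m_j,\qquad \Delta_j=\delta_1\cdots\delta_j.
\]
The trianguline case is $M_j=\R_X(\delta_j)$.

\begin{definition}
A \emph{paraboline family} is a $(\varphi,\Gamma_K)$-module $D$ of rank $n_\ell$ over $X$, together with a parameter, for which there is a set $Z$ of morphisms $\Sp B\to X$, with each $B$ a finite local $L$-algebra, satisfying the following.
\begin{itemize}
\item[(PF1)] A coherent ideal of $\OO_X$ whose image in each of these algebras is zero is itself zero.
\item[(PF2)] Each $D_B$ has a parabolization $F_\bullet$ with $\det\gr_jF\simeq\R_B(\delta_j)$, and there are maps $M_{j,B}\to\gr_jF$ which become isomorphisms on inverting $t$.
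\end{itemize}
\end{definition}

If $X$ is reduced, any Zariski dense set of points satisfies (PF1). The next definition involves only the fibers at $x$.

\begin{definition}
Let $x\in X$. A parabolization $F_\bullet$ of $D_x$, defined over a finite extension of $L(x)$, is \emph{admissible} if
\[
(\gr_jF)[1/t]\simeq M_{j,x}[1/t]\quad\text{and}\quad\Hom(\R(\Delta_{j,x}),\det F_j)\neq0
\]
for all $j$. Its step $F_i$ is \emph{non-critical} if $\det F_i\simeq\R(\Delta_{i,x})$. The index $i$ is \emph{determined} at $x$ if all admissible parabolizations have the same $i$-th step. The point $x$ is \emph{dominant} if $D_x$ is de Rham and, for all $j$ and $\tau$, the weight $\wt_\tau(\Delta_{j,x})$ is the sum of the $n_j$ lowest $\tau$-Hodge--Tate weights of $D_x$.
\end{definition}

A determined step is defined over $L(x)$, by Galois descent. We say that an $i$-th step $P$ \emph{extends} if there are an affinoid neighborhood $U$ of $x$ and a subbundle of $D|_U$ with fiber $P$ and determinant $\R_U(\Delta_i)$.

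\subsection{The flag space}
Let $E$ be a finite projective module over a ring. For $e\in\wedge^aE$ and $e'\in\wedge^bE$, let
\[
\kappa(e,e')\in\wedge^{a-1}E\otimes\wedge^{b+1}E
\]
be the map sending $\lambda\in\wedge^{a-1}E^\vee$ to $\iota_\lambda(e)\wedge e'$, where $\iota_\lambda$ is contraction. We set $\kappa=0$ if $a=0$. Suppose that $e$ is unimodular. The Pl\"ucker relation $\kappa(e,e)=0$ says that $e$ generates $\det F$ for a direct summand $F$ of rank $a$, and $F$ is then spanned by the $\iota_\lambda(e)$. In a local basis one checks that $\kappa(e,w)=0$ exactly when $w$ is divisible by $e$, and that $\kappa(w,e)=0$ exactly when $w$ lies in the exterior algebra of $F$.

Let $D$ be a paraboline family. Define $\Fl$ to be the space of tuples $(e_j,\mu_j)_{1\leq j\leq\ell}$, with
\[
e_j\in\PP\bigl((\wedge^{n_j}D)(\Delta_j^{-1})\bigr),\qquad
\mu_j\in\PP\bigl(M_j^\vee\otimes(\wedge^{n_{j-1}+1}D)(\Delta_{j-1}^{-1})\bigr),
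\]
which satisfy
\begin{equation}\label{eq:plucker}
\kappa(e_j,e_j)=\kappa(e_{j-1},e_j)=\kappa(e_{j-1},\mu_j)=\kappa(\mu_j,e_j)=0.
\end{equation}
Here $e_0=1$. These expressions are invariant sections of $(\varphi,\Gamma_K)$-modules, so the conditions are closed and $\Fl$ is proper over $X$. Let $Y_i$ be the scheme-theoretic image of $\Fl$ in $\PP((\wedge^{n_i}D)(\Delta_i^{-1}))$, and let $\pi_i\colon Y_i\to X$ be the projection.

The relation $\kappa(e_i,e_i)=0$ holds on $Y_i$. By Lemma \ref{lem:section}, $e_i$ is unimodular after inverting $t$. So a $B$-point of $Y_i$ defines a $(\varphi,\Gamma_K)$-stable direct summand $\cP_B\subset D_B[1/t]$ of rank $n_i$, compatibly with base change.

\begin{proposition}\label{prop:flag}
\begin{enumerate}
\item If $B$ is finite over $L$, a $B$-point of $\Fl$ defines a flag $\cF_\bullet$ of direct summands of $D_B[1/t]$ with $\cF_i=\cP_B$ and $\gr_j\cF\simeq M_{j,B}[1/t]$.
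\item The map from $\OO_X$ to the direct image of $\OO_{\Fl}$ is injective, and so is $\OO_X\to\pi_{i*}\OO_{Y_i}$. Admissible parabolizations exist at every point.
\item The geometric points of $Y_i$ over $x$ inject into the set of $i$-th steps of admissible parabolizations of $D_x$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two relations in \eqref{eq:plucker} give the flag. The last two say that $\mu_j$ has values in $\det\cF_{j-1}(\Delta_{j-1}^{-1})\otimes\gr_j\cF$, which $e_{j-1}$ identifies with $\gr_j\cF$. On each closed fiber, $\mu_j\colon M_j[1/t]\to\gr_j\cF$ is a non-zero map from a simple object to an object of the same rank, so it is an isomorphism. Since $B$ is artinian, this proves (a).

By (PF2) every element of $Z$ lifts to $\Fl$, so (PF1) gives the injectivity in (b). The proper map $\Fl\to X$ is therefore surjective. When $B$ is a field, intersecting $\cF_\bullet$ with $D_B$ gives an admissible parabolization $F_\bullet$. This proves (b). Finally, $\Fl\to Y_i$ is surjective, and $F_i$ determines $e_i$ up to a scalar because $H^0(\det F_i(\Delta_i^{-1}))$ is a line. This proves (c).
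\end{proof}

If $D_x$ is de Rham, then so are the $M_{j,x}$. We enlarge $L$ as in Section \ref{subsec:WD} and put $\sigma_j=\WD(M_{j,x})$.

\begin{lemma}\label{lem:dominant}
Suppose that $x$ is dominant. Then the admissible parabolizations of $D_x$ correspond to the flags of type $(\sigma_1,\dots,\sigma_\ell)$ in $h(D_x)$. A step $F_i$ is non-critical if and only if it has the $n_i$ lowest $\tau$-weights for each $\tau$.
\end{lemma}
\begin{proof}
An admissible parabolization gives a flag of this type. Conversely, let $F_\bullet$ come from such a flag. Comparison with one admissible parabolization gives $\det F_j[1/t]\simeq\R(\Delta_{j,x})[1/t]$. Hence $\R(\Delta_{j,x})\simeq\det F_j(\prod z_\tau^{k_\tau})$, where $k_\tau=\wt_\tau(\det F_j)-\wt_\tau(\Delta_{j,x})$. Dominance gives $k_\tau\geq0$, with equality exactly when $F_j$ has the lowest $\tau$-weights.
\end{proof}

\section{Tangent vectors to the space of steps}\label{sec:tangent}
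The formation of $Y_i$ commutes with finite extensions of $L$. In this section we fix $y\in Y_i(L)$, with image $x\in X$ and step $P\subset D_x$. Let $T_y$ be the tangent space at $y$ of the scheme-theoretic fiber $\pi_i^{-1}(x)$.

A vector in $T_y$ gives a direct summand $\cP_{L[\eps]}$ of $D_x[1/t]\otimes L[\eps]$ lifting $P[1/t]$. It has the form
\begin{equation}\label{eq:graph}
\{w+\eps v: w\in P[1/t],\ v\equiv f(w)\bmod P[1/t]\}
\end{equation}
for a unique morphism $f\colon P[1/t]\to(D_x/P)[1/t]$ in $\cC$.

\begin{lemma}\label{lem:tangent}
If $f=0$, then the tangent vector is zero.
\end{lemma}
\begin{proof}
Represent the vector by an invariant section $e+\eps e'$. If $f=0$, then $e$ and $e'$ both lie in $H^0(\det P(\Delta_{i,x}^{-1})[1/t])$, which is a line. So $e+\eps e'$ is $e$ times a unit of $L[\eps]$.
\end{proof}

Now suppose that $D_x$ is de Rham and that $L$ is large. Put $V=h(D_x)$ and $W=h(P)$. We view $f$ as a graded map $W\to V/W$ commuting with $\Phi$ and $N$. Let $W_f\subset V[\eps]$ be its graph, defined as in \eqref{eq:graph}.

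Consider a graded space with basis $v_1,\dots,v_i$, where $v_j$ has degree $\sigma_j$. Let $\mathfrak n$ be the vector space of operators $N$ which carry degree $\sigma$ to degree $\sigma(1)$ and are strictly upper triangular in this basis. Let $\rho'(\sigma,k)$ be the largest rank of $N^k$ on the part of degree $\sigma$, for $N\in\mathfrak n$. Define $\rho''(\sigma,k)$ in the same way from $(\sigma_{i+1},\dots,\sigma_\ell)$.

\begin{proposition}\label{prop:identities}
If $f$ comes from a vector in $T_y$, then for all $\sigma$ and $k$ the following hold.
\begin{enumerate}
\item The characteristic polynomial of $\Phi$ on the free $L[\eps]$-module $W_{f,\sigma}$ is $(T-1)^{\dim W_\sigma}$.
\item The minors of size $\rho'(\sigma,k)+1$ of $N^k\colon W_{f,\sigma}\to W_{f,\sigma(k)}$ vanish. The same holds for $V[\eps]/W_f$ with $\rho''$ in place of $\rho'$.
\end{enumerate}
\end{proposition}
\begin{proof}
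The vector need not lift to $\Fl$, so we first replace it by a thicker point. Let $(\OO,\mathfrak m)$ be the completed local ring of $Y_i$ at $y$, and put $\Fl_n=\Fl\times_{Y_i}\Sp(\OO/\mathfrak m^n)$. Let $\mathfrak a_n$ be the kernel of $\OO\to H^0(\Fl_n,\OO_{\Fl_n})$. By the definition of $Y_i$ and the theorem on formal functions \cite[Section 9.6.3]{BGR}, the decreasing sequence $(\mathfrak a_n)$ has zero intersection. By Chevalley's lemma, $\mathfrak a_n\subset\mathfrak m^2$ for some $n$.

Put $B_0=\OO/\mathfrak a_n$. Our tangent vector factors through a map $B_0\to L[\eps]$. Each non-zero function on $\Fl_n$ is non-zero on an infinitesimal neighborhood of some point, and $B_0$ is finite-dimensional. So there are a finite $L$-algebra $B$ and a map $\Sp B\to\Fl_n$ such that $B_0\to B$ is injective. Let $\cF_\bullet$ be the resulting flag of $D_B[1/t]$. Then $\cF_i=\cP_{B_0}\otimes_{B_0}B$.

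View $D_B[1/t]$ as an object of $\cC$ by restricting scalars. It contains $D_{B_0}[1/t]$, which surjects onto $D_x[1/t]$. By Lemma \ref{lem:lift}, we may extend the functors $h_\sigma$ to exact functors on $\langle D_B[1/t]\rangle$, together with the natural transformations $\Phi$ and $N$. We will not use any relation between the extended $\Phi$ and $N$.

Let $E$ be an object of $\langle D_B[1/t]\rangle$ with an action of $B_0$. Then $h(E)$ is a $B_0$-module, and $\Phi$ and $N$ are $B_0$-linear. By right exactness, $h(E\otimes_{B_0}I)=h(E)\otimes_{B_0}I$ for every finite $B_0$-module $I$. If $E$ is flat over $B_0$, exactness then shows that each $h_\sigma(E)$ is flat, and hence free.

This applies to $\cP_{B_0}$ and to $D_{B_0}[1/t]/\cP_{B_0}$. It also applies to $M_{j,B_0}[1/t]$, which embeds in $\gr_j\cF$ by Proposition \ref{prop:flag}(a). Reducing modulo the maximal ideal, we see that $h(M_{j,B_0}[1/t])$ is free of rank one and has degree $\sigma_j$. Let $\theta_j\in B_0$ be the scalar by which $\Phi$ acts on it. The image of $\theta_j$ in $L[\eps]$ is $1$, because $\Sp L[\eps]\to X$ factors through $x$.

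The module $h(\cP_{B_0})\otimes_{B_0}B=h(\cF_i)$ has a homogeneous basis adapted to the flag $h(\cF_\bullet)$. In this basis $\Phi$ is upper triangular with diagonal entries $\theta_j$, and $N$ lies in $\mathfrak n\otimes B$. So the characteristic polynomial of $\Phi$ in degree $\sigma$ is
\[
\prod_{j\leq i,\ \sigma_j=\sigma}(T-\theta_j).
\]
The minors in (b) are zero, since they vanish identically on the vector space $\mathfrak n$. As $B_0\to B$ is injective, both statements hold for $h(\cP_{B_0})$. They therefore hold for its base change $h(\cP_{L[\eps]})$. Finally, $\cP_{L[\eps]}$ belongs to $\langle D_x[1/t]\rangle$, where $h$ is the original functor, so $h(\cP_{L[\eps]})=W_f$. The quotient is treated in the same way, using the flag $\cF_\bullet/\cF_i$.
\end{proof}

\section{Rigidity of stable subspaces}\label{sec:rigidity}
In this section we work over an algebraically closed field. We fix a graded space $V$ with commuting operators $\Phi$ and $N$ as in Section \ref{subsec:WD}, a stable subspace $W$, and a graded map $f\colon W\to V/W$ commuting with $\Phi$ and $N$.

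\subsection{The Frobenius identities}
\begin{lemma}\label{lem:jordan}
Let $\Phi$ be a unipotent operator on a vector space $E$, and let $0<w<\dim E$. There is a unique $\Phi$-invariant subspace of dimension $w$ if and only if $\Phi$ has a single Jordan block. The subspace is then $\ker(\Phi-1)^w$.
\end{lemma}
\begin{proof}
The case of one block is clear. Otherwise $E=E'\oplus E''$ with both summands invariant and non-zero. Each summand has invariant subspaces of every dimension, and there are at least two ways to share $w$ between them.
\end{proof}

\begin{proposition}\label{prop:coarse}
Suppose that $W$ is the only stable subspace with its graded dimension. If $f$ satisfies Proposition \ref{prop:identities}(a), then $f=0$.
\end{proposition}
\begin{proof}
Suppose that $f\neq0$. Let $V'\subset V$ be the preimage of the image of $f$. Replacing $(V,W)$ by $(V'/\ker f,W/\ker f)$ preserves both hypotheses. We may therefore assume that $f$ is bijective. Then $\dim V_\sigma=2w_\sigma$, where $w_\sigma=\dim W_\sigma$.

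List the degrees with $w_\sigma>0$ in order of non-decreasing $w_\sigma$, and let $\sigma_0$ be the first. We claim that any $\Phi$-invariant subspace $W'_{\sigma_0}\subset V_{\sigma_0}$ of dimension $w_{\sigma_0}$ is part of a stable subspace $W'$ with the graded dimension of $W$. We choose the $W'_\sigma$ in the order of the list, keeping $N^kW'_\sigma\subset W'_{\sigma(k)}$ whenever both spaces have been chosen.

Let $\sigma$ be the next degree. Let $a,b>0$ be minimal such that $W'_{\sigma(-a)}$ and $W'_{\sigma(b)}$ have been chosen. Inside $V_\sigma$, put
\[
E^-=N^aW'_{\sigma(-a)},\qquad E^+=(N^b)^{-1}W'_{\sigma(b)}.
\]
If $a$ does not exist we put $E^-=0$, and if $b$ does not exist we put $E^+=V_\sigma$. These subspaces are $\Phi$-invariant, and $E^-\subset E^+$ by induction. By the order of the list, $E^-$ has dimension at most $w_\sigma$ and $E^+$ has codimension at most $w_\sigma$. Since $\dim V_\sigma=2w_\sigma$, there is a $\Phi$-invariant subspace $W'_\sigma$ of dimension $w_\sigma$ between them. This proves the claim.

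The uniqueness of $W$ and Lemma \ref{lem:jordan} now give $W_{\sigma_0}=\ker(\Phi-1)^{w_{\sigma_0}}$ in $V_{\sigma_0}$. By the Cayley--Hamilton theorem, $(\Phi-1)^{w_{\sigma_0}}$ kills $W_{f,\sigma_0}$. Hence $W_{f,\sigma_0}\subset W_{\sigma_0}[\eps]$. So $f$ vanishes in degree $\sigma_0$, which is a contradiction.
\end{proof}

\subsection{The monodromy identities}
When $N\neq0$, a stable subspace with the right graded dimension need not belong to a flag of the right type. The next lemma says which ones do.

\begin{lemma}\label{lem:ranks}
Let $E$ be a graded space with $\Phi=1$ which has a basis of degrees $\sigma_1,\dots,\sigma_i$. Then $E$ has a flag of type $(\sigma_1,\dots,\sigma_i)$ if and only if $N^k$ has rank at most $\rho'(\sigma,k)$ on $E_\sigma$ for all $\sigma$ and $k$.
\end{lemma}
\begin{proof}
The possible operators $N$ are the representations of a union of equioriented quivers of type $A$. The group $G=\prod_\sigma\mathrm{GL}(E_\sigma)$ has finitely many orbits on them. By \cite{AD}, $N$ lies in the closure of the orbit of $N_0$ if and only if, in each degree, each power of $N$ has rank at most that of the same power of $N_0$. The operators admitting a flag of the given type form the set $G\cdot\mathfrak n$. This set is irreducible, and it is closed because flag varieties are proper. So it is the closure of one orbit, and the ranks on that orbit are the $\rho'(\sigma,k)$.
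\end{proof}

\begin{proposition}\label{prop:fine}
Suppose that $\Phi=1$, and that $W$ is the only subspace occurring as the $i$-th step of a flag of type $(\sigma_1,\dots,\sigma_\ell)$. If $f$ satisfies Proposition \ref{prop:identities}(b), then $f=0$.
\end{proposition}
\begin{proof}
By uniqueness, $W$ is preserved by $\mathbf T$. So $W=\bigoplus_aW_a$ with $W_a\subset V_a$. The minors in question vanish modulo $\eps$, so their vanishing is a linear condition on $f$. This condition is invariant under $\mathbf T$. We have $\Hom(W_a,V_a/W_a)=0$ by degrees, and the spaces $\Hom(W_a,V_b/W_b)$ with $a\neq b$ have distinct $\mathbf T$-weights. So if there is a non-zero solution, there is a non-zero solution $f\in\Hom(W_a,V_b/W_b)$ with $a\neq b$.

Define $W'$ from $W$ by replacing $W_a$ with the kernel of $f$ on $W_a$, and $W_b$ with the preimage in $V_b$ of the image of $f$. Then $W'\neq W$ is stable and has the same graded dimension as $W$. We show that $W'$ and $V/W'$ satisfy the rank bounds $\rho'$ and $\rho''$. By Lemma \ref{lem:ranks}, this contradicts the uniqueness of $W$.

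Fix $\sigma$ and $k$, and let $r$ be the rank of $N^k$ on $W_\sigma$. It is the number of basis vectors $c_\sigma\in W$ not killed by $N^k$. Either $W'_\sigma=W_\sigma$, or $f(a_\sigma)=\lambda b_\sigma$ with $\lambda\neq0$ and $W'_\sigma$ is obtained by exchanging $a_\sigma$ for $b_\sigma$. So the rank on $W'_\sigma$ is at most $r$, unless we are in the second case with $N^ka_\sigma=0$ and $N^kb_\sigma\neq0$. Then it is $r+1$. In that situation
\[
N^k(a_\sigma+\eps\lambda b_\sigma)=\eps\lambda b_{\sigma(k)}
\]
lies in $W_f\cap\eps V=\eps W$, so $b_{\sigma(k)}\in W$. This vector and the $r$ non-zero vectors $N^kc_\sigma$ lie in distinct segments other than $V_a$, so they are part of a basis of $W_{f,\sigma(k)}$. Thus $N^k$ on $W_{f,\sigma}$ has a minor of size $r+1$ equal to $\pm\eps\lambda$. Our hypothesis forces $r+1\leq\rho'(\sigma,k)$, as required.

For $V/W'$ we apply the same argument to $W^\perp\subset V^\vee$ and the transposes of $N$ and $-f$. The graph is then $W_f^\perp$, and the modified subspace is $(W')^\perp$.
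\end{proof}

\section{$p$-adic variation in paraboline families}\label{sec:variation}

\begin{theorem}\label{thm:main}
Let $D$ be a paraboline family over $X$ and let $x\in X$. Suppose that $i$ is determined at $x$, with step $P$, and that one of the following holds.
\begin{enumerate}
\item $\Hom(P[1/t],(D_x/P)[1/t])=0$.
\item $x$ is dominant, and $\WD(D_x)$ has $N=0$ or is Frobenius semisimple.
\item $D_x$ is de Rham, and no other subrepresentation of $\WD(D_x)_{\overline\Q_p}$ has the same semisimplification as $\WD(P)$.
\item $X$ is reduced and is normal at $x$, and $i$ is determined at a Zariski dense set of points.
\end{enumerate}
Then over a Zariski open neighborhood $U$ of $x$ there is a $(\varphi,\Gamma_K)$-stable local direct summand of $D[1/t]$ with fiber $P[1/t]$.

The step $P$ extends if and only if it is non-critical. In that case $U$ may be chosen so that $D|_U$ has a subbundle $P_U$, with determinant locally isomorphic to $\R_U(\Delta_i)$, whose fiber at each point is the $i$-th step of an admissible parabolization. The subbundles obtained for different indices are nested.
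\end{theorem}
\begin{proof}
By Proposition \ref{prop:flag}, the fiber $\pi_i^{-1}(x)$ has exactly one geometric point $y$. We proceed in three steps.

\begin{claim}[Step 1]
In cases (a), (b) and (c), the map $\pi_i$ is an isomorphism over a Zariski neighborhood $U$ of $x$.
\end{claim}
We first show that $T_y=0$, and for this we may enlarge $L$. By Lemma \ref{lem:tangent} it is enough to show that the map $f$ attached to a tangent vector is zero. In case (a) this is the hypothesis. In case (c) it follows from Propositions \ref{prop:identities} and \ref{prop:coarse}.

In case (b), Lemma \ref{lem:dominant} shows that $h(P)$ is the only $i$-th step of a flag of type $(\sigma_1,\dots,\sigma_\ell)$. If $\Phi=1$, we apply Propositions \ref{prop:identities} and \ref{prop:fine}. If $N=0$, every stable subspace with the graded dimension of $h(P)$ is such a step, since $\Phi$ can be triangularized in each degree separately. We are then in case (c).

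Thus $\pi_i^{-1}(x)=\Sp L(x)$, and $\pi_i$ is unramified at $y$. Remove from $X$ the image of the support of $\Omega_{Y_i/X}$, which is Zariski closed. Over the complement $\pi_i$ is proper and quasi-finite, hence finite. By Nakayama's lemma, the cokernel of $\OO_X\to\pi_{i*}\OO_{Y_i}$ vanishes at $x$. Remove its support as well. Since this map is injective, the claim follows.

\begin{claim}[Step 2]
In case (d), the map $\pi_i$ has a section over a Zariski neighborhood $U$ of $x$, and its fibers are single points over a dense open subset of $U$.
\end{claim}
Let $Y$ be the reduced subspace of $Y_i$, and let $X_1$ be the irreducible component of $X$ through $x$. Let $U$ be obtained from $X$ by removing the other components, the non-normal locus, and the locus over which the projective map $Y\to X$ has infinite fibers. Then $Y$ is finite over $U$.

Since $Y$ is reduced and the characteristic is zero, $Y\to X$ is unramified over a non-empty Zariski open subset of $X$ contained in $U$. This subset contains a point $z$ at which $i$ is determined, and the fiber over $z$ is $\Sp L(z)$. By semicontinuity, the coherent sheaf $\pi_{i*}\OO_Y$ has generic rank one on $X_1$.

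Let $\Sp A\subset U$ be a connected affinoid, with preimage $\Sp A'$ in $Y$. Then $A'\otimes_A\mathrm{Frac}(A)=\mathrm{Frac}(A)$. The image of $A'$ in this field is finite over $A$, so it equals $A$ by normality. The resulting maps $A'\to A$ glue to a section.

\begin{claim}[Step 3]
The section yields the objects in the statement.
\end{claim}
The section gives the summand $\cP$ of $D|_U[1/t]$, with fiber $P[1/t]$. A step which extends is non-critical by definition. Conversely, suppose that $P$ is non-critical. Then $e_i$ spans a saturated submodule at $y$. By Lemma \ref{lem:section}, the set of points of $Y_i$ where this fails is Zariski closed. Its image in $X$ is closed and does not contain $x$, and we remove it from $U$. By the same lemma, $e_i$ is now unimodular over $U$. The Pl\"ucker relation shows that the contractions of $e_i$ span a subbundle $P_U$ whose determinant is generated by $e_i$. Its fibers are admissible steps by Proposition \ref{prop:flag}(c).

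Finally, let $i<i'$ be two indices to which the theorem applies. We must show that $\kappa(e_i,e_{i'})=0$ on the common open set. This relation holds on $\Fl$. If both indices fall under Step 1, it descends by Proposition \ref{prop:flag}(b). Otherwise $X$ is reduced. The relation then holds at the dense set of points over which $Y_i$ and $Y_{i'}$ each have one point, so it holds everywhere.
\end{proof}

\begin{corollary}\label{cor:refined}
Suppose that $M_{a,x}[1/t]\not\simeq M_{b,x}[1/t]$ whenever $a\leq i<b$. Then $i$ is determined at $x$, and its step extends if and only if it is non-critical. In particular, at every classical point of a refined family in the sense of \cite{Bergdall}, the maximal non-critical parabolization extends over a Zariski neighborhood.
\end{corollary}
\begin{proof}
Let $F_\bullet$ and $F'_\bullet$ be admissible. The objects $F_i[1/t]$ and $(D_x/F'_i)[1/t]$ have no common simple subquotient, so there is no non-zero map between them. This gives both $F_i=F_i'$ and condition (a). A refined family is a paraboline family, with $Z$ the set of non-critical classical points. Its classical points have distinct crystalline eigenvalues by definition, so the hypothesis holds there for every $i$.
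\end{proof}

\section{Necessity of the conditions}\label{sec:converse}
Let $D_0$ be a de Rham $(\varphi,\Gamma_K)$-module over $L$. Fix a dominant parameter $(M_{0,j},\delta_{0,j})$ for which an admissible parabolization exists. We enlarge $L$ when needed. A family \emph{through $D_0$} is a paraboline family with a point at which $D$, the $\delta_j$ and the $M_j[1/t]$ specialize to these data.

\begin{theorem}\label{thm:converse}
Suppose that $\WD(D_0)$ has $N=0$ or is Frobenius semisimple. Let $P$ be the $i$-th step of an admissible parabolization. The following are equivalent.
\begin{enumerate}
\item $P$ is non-critical and $i$ is determined.
\item $P$ extends in every family through $D_0$.
\item $P$ extends in every family through $D_0$ whose base is a disc.
\end{enumerate}
If $N=0$, then $i$ is determined if and only if $\Phi$ has a single Jordan block on $h_\sigma(D_0[1/t])$ for each $\sigma$ occurring in both $(\sigma_1,\dots,\sigma_i)$ and $(\sigma_{i+1},\dots,\sigma_\ell)$.
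\end{theorem}

Put $V=h(D_0)$. If $N=0$, we call every admissible parabolization \emph{good}. If $N\neq0$ and $\Phi=1$, we call an admissible parabolization good if its flag in $V$ is fixed by $\mathbf T$.

We will use Berger's construction with affinoid coefficients; see \cite[Section 5.2]{EGH} or \cite[Section 2]{Huang}. It attaches a $(\varphi,\Gamma_K)$-module over $A$ to a filtered $(\varphi,N,G_K)$-module over $A$ whose filtration has projective graded pieces. It commutes with base change. After inverting $t$, it is an exact functor of the underlying unfiltered module.

\begin{lemma}\label{lem:disc}
Let $F_\bullet$ be good. There is a family $D$ over a disc, passing through $D_0$ at the origin, with the following property: any subbundle of rank $n_i$ and determinant $\R(\Delta_i)$ defined near the origin has fiber $F_i$ there. If $M_{0,j}=\R_L(\delta_{0,j})$ for all $j$, the family is trianguline.
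\end{lemma}
\begin{proof}
Choose a homogeneous basis $v_1,\dots,v_\ell$ of $V$ adapted to the flag, consisting of basis vectors of the segments if $N\neq0$. Choose $c_1,\dots,c_\ell\in L^\times$ as follows. If $N=0$ they are distinct. If $N\neq0$, then $c_j=c_k$ exactly when $v_j$ and $v_k$ lie in the same segment.

Let $A$ be the ring of functions on a small disc with coordinate $s$. Define $g$ on $V\otimes A$ by $gv_j=(1+c_js)v_j$, and replace $\Phi$ by $\Phi g$. This operator commutes with $N$ and preserves the flag. We obtain a deformation of $\WD(D_0)$ over $A$, with a flag whose $j$-th quotient is the unramified twist of $\sigma_j$ by $1+c_js$. Let $\eta_j$ be the corresponding unramified character of $K^\times$.

Pass to the associated $(\varphi,N,G_K)$-module. Trivialize the $\tau$-part of its de Rham module so that the flag is constant. Choose a matrix $\xi_\tau$ such that $1+\xi_\tau$ is invertible and moves the Hodge filtration of $D_0$ into general position with respect to the flag. Use the translate of this filtration by $1+s\xi_\tau$. After shrinking the disc, it is in general position for every $s\neq0$. Let $D$ be the resulting $(\varphi,\Gamma_K)$-module, and let $\cF_\bullet$ be the flag of $D[1/t]$.

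Put $\delta_j=\delta_{0,j}\eta_j^{m_j}$ and $M_j=t^kM_{0,j}(\eta_j)$. For $s\neq0$, each step of the induced parabolization of $D_s$ has the lowest weights. So its $j$-th quotient has determinant $\R(\delta_{j,s})$. This quotient has the same Weil--Deligne representation as $M_{j,s}$. For $k$ large, all weights of $M_{j,s}$ lie below all weights of $D_0$, and the identification then respects the filtrations. Hence (PF2) holds at all $s\neq0$. In the trianguline case we take $k=0$.

For all but finitely many $s$, the constituents of $\WD(D_s)$ are pairwise non-isomorphic. A subrepresentation is then determined by the set $J\subset\{1,\dots,\ell\}$ of its constituents. Its Frobenius determinant is a non-zero constant, depending on $J$, times
\[
\prod_{j\in J}(1+c_js)^{m_j}.
\]
This polynomial determines $J$. That is clear if $N=0$. If $N\neq0$, it holds because a stable subspace of a segment is determined by its dimension.

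So a subbundle $P_U$ as in the statement satisfies $P_{U,s}[1/t]=\cF_{i,s}$ for all but finitely many $s$. The map $P_U\to D[1/t]/\cF_i$ therefore vanishes near the origin, and $P_{U,0}=F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). Good parabolizations exist, by Borel's fixed point theorem if $N\neq0$. By Lemma \ref{lem:disc}, $P$ is non-critical and is the $i$-th step of every good parabolization. This proves (a) if $N=0$.

If $N\neq0$, the $i$-th steps of the flags of type $(\sigma_1,\dots,\sigma_\ell)$ form a closed $\mathbf T$-stable subvariety $S$ of a Grassmannian. Each fixed point of $S$ lifts to a fixed flag, by Borel's theorem. So $h(P)$ is the only fixed point. The closure of a non-trivial torus orbit in projective space has at least two fixed points. Hence $S$ is a point, which proves (a).

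The last assertion follows from Lemmas \ref{lem:dominant} and \ref{lem:jordan}.
\end{proof}

Recall the trianguline variety $X_{\mathrm{tri}}(\bar r)$ of \cite{BHS1}. It is the reduced Zariski closure of the set of pairs $(r,\delta)$, where $r$ is a framed lift of $\bar r$ and $\delta$ is a regular parameter of a triangulation of $D_{\mathrm{rig}}(r)$. A parameter is regular as soon as no $\delta_a/\delta_b$ with $a\neq b$ is algebraic or is $|N_{K/\Q_p}|$ times an algebraic character. The universal $(\varphi,\Gamma_K)$-module is a trianguline family.

\begin{corollary}\label{cor:xtri}
Let $x\in X_{\mathrm{tri}}(\bar r)$ be a dominant crystalline point. The universal $(\varphi,\Gamma_K)$-module has a subbundle of rank $i$ and determinant $\R(\Delta_i)$ near $x$ if and only if $i$ is determined at $x$ and its step is non-critical.
\end{corollary}
\begin{proof}
The conditions are sufficient by Theorem \ref{thm:main}. Conversely, suppose that such a subbundle exists, with fiber $P$. Let $F_\bullet$ be any admissible triangulation, and take the family of Lemma \ref{lem:disc}. Its fiber at the origin is \'etale. By \cite[Theorem 0.2]{KL}, it comes from a family of Galois representations over a smaller disc.

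Lift the framing and shrink again, so that this family is a lift of $\bar r$. The parameter is regular for all but finitely many $s$, because the $c_j$ are distinct. So the disc maps to $X_{\mathrm{tri}}(\bar r)$, with the origin going to $x$. Pulling back the subbundle gives $P=F_i$. Thus $i$ is determined, and $P$ is non-critical by its determinant.
\end{proof}

\section{A determined step which does not extend}\label{sec:example}
In this section $K=\Q_p$.

\begin{theorem}\label{thm:example}
There is a trianguline family of rank $16$ over a reduced affinoid $X$, with a dominant semistable point $x$, such that the index $8$ is determined at $x$ and its step is non-critical but does not extend.
\end{theorem}
\begin{proof}
Let $V=\bigoplus_jV_j$ be the graded space with basis
\[
a_0,\quad b_0,\quad a'_j,\ b'_j\ \ (-1\leq j\leq1),\quad c_j\ \ (-1\leq j\leq2),\quad c'_j\ \ (-2\leq j\leq1),
\]
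where the subscript is the degree. Let $N$ lower the subscript by one, killing the last vector of each of the six strings. Let $u$ send $b_0$ to $a_0$ and $b'_j$ to $a'_j$, and kill the other basis vectors. Setting $\varphi=p^j(1+u)$ on $V_j$ makes $V$ a $(\varphi,N)$-module.

For a $(\varphi,N)$-module $E$, let $\mathbf D(E)$ be the associated semistable $(\varphi,\Gamma)$-module with all Hodge--Tate weights zero. This is an exact tensor functor. Put $D_0=\mathbf D(V)$. Let $\delta_{0,j}$ be the unramified character with crystalline eigenvalue $p^{w_j}$, where
\[
(w_1,\dots,w_{16})=(-1,0,0,-1,-1,0,-2,-1,\ \ 1,2,0,1,1,0,0,1).
\]
This parameter is dominant. The admissible triangulations correspond to the $(\varphi,N)$-stable flags of $V$ whose $j$-th quotient has degree $w_j$. We call these flags admissible too. All their steps are non-critical. Put
\[
W=V_{-2}\oplus V_{-1}\oplus\langle a_0,a'_0,c_0\rangle,\qquad P=\mathbf D(W).
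\]

\begin{claim}[Step 1]
Admissible flags exist, and they all satisfy $F_8=W$.
\end{claim}
We obtain admissible flags by following either of the ordered bases
\begin{equation}\label{eq:lower}
\begin{gathered}
(a'_{-1},\,v,\,v',\,b'_{-1},\,c_{-1},\,c_0,\,c'_{-2},\,c'_{-1}),\\
(c_{-1},\,c_0,\,a_0,\,a'_{-1},\,b'_{-1},\,a'_0,\,c'_{-2},\,c'_{-1})
\end{gathered}
\end{equation}
of $W$ by either of the lists
\begin{equation}\label{eq:upper}
\begin{gathered}
(c_1,\,c_2,\,c'_0,\,c'_1,\,a'_1,\,\tilde v,\,\tilde v',\,b'_1),\\
(c_1,\,c_2,\,b'_0,\,a'_1,\,b'_1,\,b_0,\,c'_0,\,c'_1).
\end{gathered}
\end{equation}
Here $(v,v')$ is any basis of $\langle a_0,a'_0\rangle$, and $(\tilde v,\tilde v')$ is any basis of $\langle b_0,b'_0\rangle$.

Now let $F_\bullet$ be any admissible flag. By degrees, $F_8=V_{-2}\oplus V_{-1}\oplus E$ with $E\subset V_0$ of dimension three. The other steps give four conditions on $E$.
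\begin{itemize}
\item $F_3$ has dimension two in degree $0$ and one in degree $-1$. So $E$ meets $\ker N\cap V_0=\langle a_0,b_0\rangle$ non-trivially.
\item $F_6$ contains $E$ and is zero in degree $-2$. So $E\subset\ker N^2\cap V_0=\langle a_0,b_0,a'_0,b'_0,c_0\rangle$.
\item $F_{10}$ contains $V_2$, and its part of degree $0$ is $E$. So $c_0\in E$.
\item $F_{13}$ shows that $N\colon V_1\to V_0/E$ maps a hyperplane into a line, so this map has rank at most two. Hence $E$ meets $NV_1=\langle a'_0,b'_0,c_0,c'_0\rangle$ in dimension at least two.
\end{itemize}
It follows that $E$ is spanned by $c_0$, a line in $\langle a_0,b_0\rangle$ and a line in $\langle a'_0,b'_0\rangle$. Since $E$ is preserved by $u$, these lines are spanned by $a_0$ and $a'_0$. This proves the claim.

Let $\mathfrak g=\End_L(V)$, and let $\mathfrak p\subset\mathfrak g$ be the stabilizer of $W$. For an admissible flag $F$, let $\mathfrak n_F\subset\mathfrak p$ be the space of strictly upper triangular endomorphisms. These are $(\varphi,N)$-modules, and we abbreviate $H^k(\mathbf D(-))$ to $H^k(-)$.

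\begin{claim}[Step 2]
There are finitely many admissible flags $F$, and classes $\gamma_F\in H^1(\mathfrak n_F)$, such that $\sum_F\gamma_F$ is zero in $H^1(\mathfrak g)$ and non-zero in $H^1(\mathfrak p)$.
\end{claim}
Let $\mathfrak s$ be the sum of all the $\mathfrak n_F$. Finitely many flags suffice to span it. The space $\mathfrak s$ contains $\Hom_L(V/W,W)$. In what follows, maps are extended by zero on the basis vectors not mentioned. The first lists in \eqref{eq:lower} and \eqref{eq:upper} show that $\mathfrak s$ contains all nilpotent endomorphisms of each of the planes $\langle a_0,a'_0\rangle$ and $\langle b_0,b'_0\rangle$. It therefore contains all traceless ones. The second lists show that it contains the maps $a'_0\mapsto b'_{-1}$ and $a'_1\mapsto b'_0$.

Define $\xi\in\mathfrak g$ by $a_0\mapsto b_0$ and $a'_0\mapsto-b'_0$. Then $\varphi\xi\varphi^{-1}-\xi=[u,\xi]-u\xi u$. We have $u\xi u\in\Hom_L(V/W,W)$, and
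\begin{align*}
[u,\xi]&\colon\ a_0\mapsto a_0,\quad a'_0\mapsto-a'_0,\quad b_0\mapsto-b_0,\quad b'_0\mapsto b'_0,\\
[N,\xi]&\colon\ a'_0\mapsto-b'_{-1},\quad a'_1\mapsto b'_0.
\end{align*}
All three maps lie in $\mathfrak s$. So $\xi$ defines an element of $H^0(\mathfrak g/\mathfrak s)$. Let $\gamma\in H^1(\mathfrak s)$ be its coboundary, which vanishes in $H^1(\mathfrak g)$.

By Step 1, every automorphism of the $(\varphi,N)$-module $V$ preserves $W$. The automorphisms span $H^0(\mathfrak g)$, so the coboundary map $H^0(\mathfrak g/\mathfrak p)\to H^1(\mathfrak p)$ is injective. Since $\xi\notin\mathfrak p$, the class $\gamma$ is non-zero in $H^1(\mathfrak p)$.

Applying $\mathbf D$ to the kernel of $\bigoplus_F\mathfrak n_F\to\mathfrak s$ gives a successive extension of unramified characters. Its $H^2$ vanishes by Section \ref{subsec:sections}. So $\bigoplus_FH^1(\mathfrak n_F)\to H^1(\mathfrak s)$ is surjective, and the claim follows.

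\begin{claim}[Step 3]
These classes give rise to a trianguline family through $D_0$.
\end{claim}
We use the usual cocycle description of deformations over a finite algebra $L\oplus\mathfrak m$ with $\mathfrak m^2=0$. Deformations of $D_0$ are classified by $H^1(\mathfrak g)\otimes\mathfrak m$, and deformations of the pair $(D_0,P)$ by $H^1(\mathfrak p)\otimes\mathfrak m$. Likewise $\gamma_F$ gives a triangulated deformation of $(D_0,F)$ over $L[\eps]$ with constant parameter $\delta_0$.

Let $\Omega$ be a closed polydisc neighborhood of $\delta_0$ in the space of $16$-tuples of characters, with universal tuple $\delta$. Take $\Omega$ so small that $H^2(\R_\Omega(\delta_a/\delta_b))=0$ for all $a$ and $b$. Put $A_1=\OO(\Omega)\langle s\rangle$. Map it onto $L[\eps]$ by evaluating at $\delta_0$ and sending $s$ to $\eps$.

The deformation attached to $\gamma_F$ lifts to a $(\varphi,\Gamma)$-module $D_F$ over $A_1$ with a triangulation $\cF_\bullet$ of parameter $\delta$. Indeed, suppose that $\cF_{j-1}$ has been lifted. Then $H^2(\cF_{j-1}(\delta_j^{-1}))=0$, so the formation of $H^1(\cF_{j-1}(\delta_j^{-1}))$ commutes with base change. The next extension class therefore lifts.

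Put $\widetilde A=\prod_FA_1$ and $\widetilde C=\prod_FL[\eps]$. Consider the subalgebra
\[
C=\Bigl\{(\lambda+\lambda_F\eps)_F:\ \sum_F\lambda_F=0\Bigr\}=L\oplus\mathfrak m
\]
of $\widetilde C$, and let $A=\widetilde A\times_{\widetilde C}C$. The ring $A$ is reduced. It is affinoid, being finite over the diagonally embedded Tate algebra in the squares of the coordinates of $A_1$. Let $X=\Sp A$, and let $x$ be the point given by $A\to C\to L$. Then $\Sp\widetilde A\to X$ is an isomorphism away from $x$, and the characters $\delta_j$ take values in $A$.

Since $\sum\gamma_F=0$ in $H^1(\mathfrak g)$, the tuple $(\gamma_F)$ defines an element of $H^1(\mathfrak g)\otimes\mathfrak m$. This is a deformation of $D_0$ over $C$, and its base change to $\widetilde C$ is the reduction of $\prod_FD_F$. The sequence $0\to A\to\widetilde A\oplus C\to\widetilde C\to0$ splits as a sequence of Banach spaces, so
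\[
\R^r_A=\R^r_{\widetilde A}\times_{\R^r_{\widetilde C}}\R^r_C.
\]
By Milnor patching \cite[Section 2]{Milnor}, the fiber product of our two modules is finite projective over $\R_A^r$ and recovers both by base change. It inherits the actions of $\varphi$ and $\Gamma$, and so defines a $(\varphi,\Gamma)$-module $D$ over $X$. Every fiber $D_z$ has a triangulation with parameter $\delta_z$. Thus $D$ is a trianguline family with $D_x=D_0$.

\begin{claim}[Step 4]
The step $P$ does not extend.
\end{claim}
Suppose that it extends to $P_U$. Pull $P_U$ back to a small polydisc $\Sp B$ around the origin in the component of $\Sp\widetilde A$ indexed by $F$. The module $(\wedge^8D_B/\det\cF_8)(\Delta_8^{-1})$ is a successive extension of modules $\R_B(\eta)$, where each $\eta$ has non-constant weight. Such a module has no non-zero invariant section, since otherwise $\eta$ would have integer weight on a non-empty Zariski open set. Hence $\det P_B\subset\det\cF_8$, and so $P_B=\cF_8$.

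The restriction of $(D,P_U)$ to $\Sp C$ is thus a deformation of $(D_0,P)$ whose class in $H^1(\mathfrak p)\otimes\mathfrak m$ has components $\gamma_F$. By the definition of $\mathfrak m$, we get $\sum_F\gamma_F=0$ in $H^1(\mathfrak p)$. This contradicts Step 2.
\end{proof}

\end{document}
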